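# Breathers: Bumps, Radiation and Nonexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This report studies breathers of the equation $u_{tt}-u_{xx}+\sin u+\delta g(u)=0$, where $g$ is a trigonometric polynomial that is not a multiple of $\sin u$. Earlier nonpersistence theorems concern a single Sine-Gordon breather. They leave open whether several distant bumps can cancel each other's radiation. We show that, for small $\delta\neq0$, no bounded number of bumps can do so. For frequencies in a compact subset of $(1/2,1)$, avoiding at most one value, every breather with amplitude bounded away from $2\pi$ has energy at least $c\log\log(1/|\delta|)$. For odd $g$ and breathers containing only odd harmonics, the same holds in $(1/3,1)$ with no bound on the amplitude. First the radiation of one bump is bounded from below in high harmonics. The radiation of a chain of bumps is then computed from the Lax pair, and complete destructive interference is excluded by van der Corput's estimate.

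**Contents.** 1 Introduction. 2 Perturbed Sine-Gordon Equation. 3 Radiation of a Single Breather. 4 Multi-Bump Solutions. 5 Nonexistence of Breathers. 6 Summary.

## 1 Introduction

A breather is a wave that is localised in space and periodic in time. Sickotra [1] derives the Sine-Gordon (SG) breather by separation of variables and describes it as a kink-antikink bound state with energy below $16$. That report also explains that a lattice breather loses energy when it resonates with phonons. In a continuous model every high harmonic is resonant, so breathers are expected to be special to the SG equation.

This expectation goes back to Segur and Kruskal [2], and Kichenassamy [3] proved a rigidity theorem in a class of series solutions. Birnir, McKean and Weinstein [4] and Denzler [5, 6] showed that the family of SG breathers does not persist under nontrivial analytic perturbations. Denzler [7] then showed, for a class of perturbations, that at most one member of the family can persist. Gomide, Guardia, Seara and Zeng [8] excluded small **single-bump** breathers for generic odd analytic nonlinearities. Kowalczyk and Martel [9, 10] showed that suitable sequences of small breathers decompose into finitely many separated bumps, without deciding whether such breathers exist.

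The restriction to one bump is a real one. When a solitary wave resonates with a single linear wave, the tails of several copies can cancel, and **multi-bump** solutions do occur [11, 12].

Here we prove a nonexistence theorem with no assumption on the number of bumps, and no assumption that the solution is close to an SG breather. It applies to explicit models, including the double Sine-Gordon equation. The distances between the bumps are shown to be of order at most $\log(1/|\delta|)$. At such distances the radiation cannot cancel in all the harmonics of order about $(\log(1/|\delta|))^{2/5}$. We treat $x$ as the evolution variable, as in [8, 13].

## 2 Perturbed Sine-Gordon Equation

### 2.1 Breathers

Consider the nonlinear Klein-Gordon equation
$$u_{tt}-u_{xx}+V'(u)=0,\qquad V'(u)=\sin u+\delta g(u),\qquad V(0)=0. \tag{2.1}$$
Here $g$ is a real trigonometric polynomial in $u/2$, with $g(0)=0$, that is not a multiple of $\sin u$.

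At least one of the even and odd parts of $g$ is not a multiple of $\sin u$. Fix such a part $g_*$, and let $d$ be its degree in $e^{iu/2}$. An integer $n\ge3$ is **admissible** if it has the same parity as $g_*$. In Section 3.3 we define an **exceptional set** $\mathcal E$ of frequencies. It is empty unless $d\in\{5,8,11,\dots\}$, and it never has more than one element.

A **breather** of frequency $\omega$ is a nonzero $C^2$ solution of (2.1), with period $T=2\pi/\omega$ in $t$, such that $u,u_x,u_t\in L^2(\mathbb R\times[0,T])$. Its energy is
$$E=\frac1T\int_0^T\!\!\int_{\mathbb R}\Big(\tfrac12u_t^2+\tfrac12u_x^2+V(u)\Big)dx\,dt .$$
For $\delta=0$ and $0<\omega<1$, put $\kappa=\sqrt{1-\omega^2}$. The SG breather, of energy $16\kappa$, is
$$B=4\tan^{-1}w,\qquad w=\frac GF,\qquad F=\omega\cosh\kappa x,\qquad G=\kappa\cos\omega t .$$

**Theorem.** *Let $I$ be a compact set disjoint from $\mathcal E$, and let $0<\eta<1$. There are $c,\delta_0>0$ such that, for $0<|\delta|<\delta_0$, every breather with $\omega\in I$ satisfies*
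$$E\ \ge\ c\,\log\log(1/|\delta|)$$
*in each of the following cases:*

* **(A)** *$I\subset(1/2,1)$ and $\sup|u|\le2\pi-\eta$;*
* **(B)** *$I\subset(1/3,1)$, $g$ is odd, and $u(x,t+T/2)=-u(x,t)$.*

*In particular, for any $E_0$, no such breather has energy at most $E_0$ once $\delta\ne0$ is small enough.*

From now on $u$ is a breather as in the Theorem and $|\delta|$ is small. Constants $c,C>0$ depend only on $g$, $I$ and $\eta$.

### 2.2 Conservation Laws

Write $Z(x)=(u,u_x)(x,\cdot)$ and
$$\|Z(x)\|^2=\int_0^T(u^2+u_t^2+u_x^2)\,dt .$$
This norm controls $\sup_t|u|$. Equation (2.1) gives $\frac d{dx}\|Z\|^2=2\int_0^Tu_x(u+V'(u))\,dt$, so
$$\|Z(x)\|\le e^{C|x-y|}\|Z(y)\|. \tag{2.2}$$
Hence $Z$ never vanishes. Since $\|Z\|^2$ is integrable, $Z(x)\to0$ as $x\to\pm\infty$, and we set $Z(\pm\infty)=0$.

If $v$ is a smooth $T$-periodic SG solution with data $Z_v$, the same calculation for $u-v$ gives
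$$\|(Z-Z_v)(x)\|\le e^{C|x-y|}\big(\|(Z-Z_v)(y)\|+|\delta|\big). \tag{2.3}$$

The integral $\int_0^T(\frac12u_t^2+\frac12u_x^2-V(u))\,dt$ has zero $x$-derivative and vanishes at infinity. Therefore
$$\int_0^T(u_t^2+u_x^2)\,dt=\int_0^T2V(u)\,dt,\qquad E=\frac1T\int_{\mathbb R}\int_0^T(u_t^2+u_x^2)\,dt\,dx. \tag{2.4}$$

## 3 Radiation of a Single Breather

### 3.1 The Lax Pair

The $n$th harmonic resonates with the phonon of frequency $\Omega=n\omega$ and wave number $k=\sqrt{\Omega^2-1}$. Put
$$\beta=k^2+\kappa^2=(n^2-1)\omega^2 .$$

We write the standard Lax pair [14] with quaternions. Let $e_1,e_2,e_3=e_1e_2$ be the units, and identify the complex number $i$ with $e_1$. Define
$$U=k\cos\tfrac u2\,e_1+\Omega\sin\tfrac u2\,e_2-\tfrac12u_te_3,\qquad W=\Omega\cos\tfrac u2\,e_1+k\sin\tfrac u2\,e_2-\tfrac12u_xe_3 .$$
Direct calculation gives
$$U_t-W_x+\tfrac12(UW-WU)=-\tfrac12(u_{tt}-u_{xx}+\sin u)e_3=\tfrac\delta2\,g(u)e_3. \tag{3.1}$$

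**Lemma 1.** *Let $D=F^2+G^2$. For $u=B$, the system $\Psi_x=\frac12U\Psi$, $\Psi_t=\frac12W\Psi$ has the unit quaternion solution*
$$\Psi_B=q\,e^{i(kx+\Omega t)/2},\qquad q=\frac{kF+F_xe_1+G_te_2+\Omega Ge_3}{\sqrt{\beta D}} .$$
*With $\vartheta=\tan^{-1}(\kappa/k)$, we have $|q-e^{\pm i\vartheta}|\le Ce^{-\kappa|x|}$ for $\pm x\ge0$, uniformly in $n$.*

*Proof.* Let $p$ be the numerator of $q$. The identity $F_x^2+G_t^2+G^2=\kappa^2D$ gives $|p|^2=\beta D$. We also have
$$\cos\tfrac B2=\frac{F^2-G^2}D,\quad \sin\tfrac B2=\frac{2FG}D,\quad B_t=\frac{4FG_t}D,\quad B_x=-\frac{4GF_x}D .$$
The $x$-equation is $2p_x-(D_x/D)p=Up-kpe_1$. Both sides equal
$$\tfrac2D\big[kG^2F_x+F(G^2+G_t^2)e_1-FF_xG_te_2-\Omega FGF_xe_3\big].$$
The $t$-equation is $2p_t-(D_t/D)p=Wp-\Omega pe_1$. Both sides equal
$$\tfrac2D\big[-kFGG_t-GG_tF_xe_1+G(F_x^2-F^2)e_2+\Omega F^2G_te_3\big].$$
The last statement follows from the formula for $q$. ∎

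### 3.2 Radiation Coefficients

Define the **radiation coefficient** $M_n\in\mathbb C$ by requiring that $M_ne_3$ is the $e_2,e_3$ part of
$$\int_{\mathbb R}\int_0^Tg(B)\,\Psi_B^{-1}e_3\Psi_B\,dt\,dx .$$
These are first-order obstructions of the kind studied in [4, 5, 7]. For a function $\Phi(u)$, write
$$\langle\Phi\rangle=\int_{\mathbb R}\int_0^T\Phi(B)\,e^{-i(kx+\Omega t)}\,dt\,dx .$$
Constants give zero. Shifting $t$ by $T/2$ shows that $\langle\Phi(-u)\rangle=(-1)^n\langle\Phi\rangle$.

**Lemma 2.** *For admissible $n$ we have $\beta M_n=\langle k^2\Phi_1+\Phi_2\rangle$, where*
$$\Phi_1=g_*-\int_0^ug_*(s)\cot\tfrac s2\,ds,\qquad \Phi_2=\big(\omega^2-\cos\tfrac u2\big)g_*+\tfrac12\int_0^ug_*(s)\tan\tfrac s4\,ds .$$

*Proof.* The $e_2$ and $e_3$ components of $q^{-1}e_3q$ are $2(q_0q_1+q_2q_3)$ and $q_0^2-q_1^2-q_2^2+q_3^2$. Hence
$$\beta M_n=\iint g(B)\Big[k^2-\kappa^2+\frac{2G^2}D-i\,\frac{kD_x+\Omega D_t}D\Big]e^{-i(kx+\Omega t)}dt\,dx .$$
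Here $2G^2/D=1-\cos(B/2)$. Put
$$P=\tfrac14\int_0^ug(s)\cot\tfrac s4\,ds,\qquad Q=\tfrac14\int_0^ug(s)\tan\tfrac s4\,ds .$$
Then $g(B)D_x/D=-2\partial_xP(B)$ and $g(B)D_t/D=2\partial_tQ(B)$. Integration by parts gives
$$\beta M_n=\big\langle(k^2+\omega^2-\cos\tfrac u2)g-2k^2P+2\Omega^2Q\big\rangle .$$
Now use $\Omega^2=k^2+1$ and $\cot\frac s4-\tan\frac s4=2\cot\frac s2$. The part of $g$ with the other parity contributes zero. ∎

### 3.3 High Harmonics

**Proposition 3.** *For all sufficiently large admissible $n$, and all $\omega\in I$, we have $|M_n|\ge e^{-Cn}$.*

The appearance of a hypergeometric function with degenerate large-$n$ asymptotics in this problem is known from Denzler [7]. We use only its differential equation.

*Proof.* **Step 1: a positive function.** Let $y_p=\langle w^p\rangle/p=(\kappa/\omega)^pA_pC_p/p$, where
$$A_p=\int_{\mathbb R}\operatorname{sech}^p\kappa x\,\cos kx\,dx,\qquad C_p=\int_0^T\cos^p\omega t\,\cos\Omega t\,dt .$$
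Then $y_p=0$ unless $p-n\in\{0,2,4,\dots\}$. Integrating by parts twice gives
$$\kappa^2p(p+1)A_{p+2}=(\kappa^2p^2+k^2)A_p,\qquad \big((p+2)^2-n^2\big)C_{p+2}=(p+2)(p+1)C_p .$$
It follows that
$$\big(\omega^2(p+2)^2-\Omega^2\big)y_{p+2}=(\kappa^2p^2+k^2)y_p. \tag{3.2}$$
We have
$$A_1=\frac\pi\kappa\operatorname{sech}\frac{\pi k}{2\kappa},\qquad A_2=\frac{\pi k}{\kappa^2\sinh(\pi k/2\kappa)},\qquad A_{p+2}\ge\frac{A_p}2,\qquad C_n=2^{-n}T .$$
So $y_n\ge e^{-Cn}$.

Define the real-analytic function
$$Y(\rho)=i^{-n}\big\langle-\log(1-ie^\rho w)\big\rangle,\qquad\rho\in\mathbb R .$$
For very negative $\rho$ it equals $\sum_{j\ge0}(-1)^jy_{n+2j}e^{(n+2j)\rho}$. By (3.2) and analytic continuation, $Y$ is real and
$$Y''=fY,\qquad f=1-\beta\varphi,\qquad\varphi(\rho)=\frac{e^{2\rho}-1}{\omega^2+\kappa^2e^{2\rho}} . \tag{3.3}$$

On $(-\infty,0]$, $f$ decreases from $n^2$ to $1$. Thus $Y$ and $Y'$ are positive there. Also $(Y'^2-fY^2)'=-f'Y^2\ge0$. So $r=Y'/Y$ satisfies $r\ge\sqrt f$, and $r'=f-r^2\le0$ gives $r\le n$.

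Since $n^2-f\le n^2e^{2\rho}/\omega^2$, we have $r\ge f/n\ge n-ne^{2\rho}/\omega^2$. Integration gives $Y(0)\ge y_ne^{-n/(2\omega^2)}$.

At $\rho=-n^{-2/3}$ we have $r\ge\sqrt f\ge cn^{2/3}$. Since $(1/r)'\le1$, we also get $r(0)\ge cn^{2/3}$. Writing $Y_m=Y^{(m)}(0)$, we have proved
$$Y_0\ge e^{-Cn},\qquad Y_0=o(Y_1),\qquad Y_1=o(\beta Y_0) \tag{3.4}$$
as $n\to\infty$, uniformly on $I$.

**Step 2: higher derivatives.** We have $\varphi(0)=0$, $\varphi'(0)=2$ and $\varphi''(0)=4(2\omega^2-1)$. By (3.3),
$$Y_{m+2}=Y_m-\beta\sum_{l=1}^m\binom ml\varphi^{(l)}(0)\,Y_{m-l}.$$
Induction on $j$, using (3.4), gives
$$\begin{aligned}Y_{3j}&=(-\beta)^j\,(c_j+o(1))\,Y_0,\\ Y_{3j+1}&=(-\beta)^j\,(c_j'+o(1))\,Y_1,\\ Y_{3j+2}&=(-\beta)^j\,\big(c_j''(2\omega^2-1)+o(1)\big)\,Y_1 .\end{aligned}\tag{3.5}$$
Here $c_0=c_0'=1$, $c_0''=0$, and
$$c_{j+1}=2(3j+1)c_j,\qquad c'_{j+1}=2(3j+2)c_j',\qquad c''_{j+1}=2(3j+3)c_j''+4\tbinom{3j+3}2c_j' .$$
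All these numbers except $c_0''$ are positive.

**Step 3: expansion of $M_n$.** Put $\xi=e^{iu/2}$, and let $\sigma_m(u)$ be the $m$th $\rho$-derivative of $-\log(1-ie^\rho\tan\frac u4)$ at $\rho=0$. Then
$$\langle\sigma_m\rangle=i^nY_m,\qquad\sigma_0=\log\frac{1+\xi}2,\qquad\sigma_{m+1}=\frac{\xi^2-1}2\,\frac{d\sigma_m}{d\xi}.$$
For $m\ge1$, $\sigma_m$ is a polynomial in $\xi$ of degree exactly $m$.

The integrands in Lemma 2 are
$$g_*\cot\tfrac u2\,du=\frac{2(\xi^2+1)g_*}{\xi(\xi^2-1)}\,d\xi,\qquad g_*\tan\tfrac u4\,du=-\frac{2(\xi-1)g_*}{\xi(\xi+1)}\,d\xi .$$
Since $g_*(0)=0$, there is no pole at $\xi=1$. So $\Phi_1$ and $\Phi_2$ are linear combinations of $1$ and the functions $\sigma_m(\pm u)$, and they have the parity of $g_*$.

Let $g_d\xi^d$ be the top term of $g_*$. The coefficient of $\xi^d$ in $\Phi_1$ is $(1-2/d)g_d$, and that of $\xi^{d+1}$ in $\Phi_2$ is $-g_d/2$. Therefore
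$$i^{-n}\beta M_n=k^2\sum_{m=0}^da_mY_m+\sum_{m=0}^{d+1}b_mY_m. \tag{3.6}$$
The $a_m$ and $b_{d+1}$ depend only on $g_*$, and the other $b_m$ are bounded. Moreover $b_{d+1}\ne0$, and $a_d\ne0$ unless $d=2$.

Since $k^2\sim\beta$, formulas (3.4) and (3.5) identify the leading term of (3.6).

* If $d=3j$ or $d=3j+1$, the term $k^2a_dY_d$ dominates.
* If $d=3j+2$ with $j\ge1$, then (3.6) equals
$$\beta(-\beta)^jY_1\big[a_dc_j''(2\omega^2-1)+a_{d-1}c_j'+o(1)\big].$$
We define $\mathcal E$ as the set of $\omega\in(0,1)$ with $a_dc_j''(2\omega^2-1)+a_{d-1}c_j'=0$. It has at most one element. In all other cases we put $\mathcal E=\emptyset$.
* If $d=2$, then $g_*=a\sin u+b\sin\frac u2$ with $b\ne0$, or $g_*=a(\cos u-1)+b(\cos\frac u2-1)$. The functions $\sin u$ and $\cos u-1$ give $\Phi_1=-u$ and $\Phi_1=0$ respectively. If $b\neq0$, then $a_2=0\ne a_1$ and $k^2a_1Y_1$ dominates. If $b=0$, then $\Phi_1=0$ and $b_3Y_3$ dominates.

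In every case $|\beta M_n|\ge c\beta Y_0$ for large $n$, and (3.4) completes the proof. ∎

## 4 Multi-Bump Solutions

### 4.1 The Gaps

**Lemma 4.** *There are $C,\mu>0$, with $\mu\le\kappa$, such that the following holds for all small $\nu$. If $\|Z\|\le\nu$ on $[a,b]$, where $-\infty\le a<b\le\infty$, then on this interval*
$$\|Z(x)\|\le C\big(\|Z(a)\|e^{-\mu(x-a)}+\|Z(b)\|e^{-\mu(b-x)}\big).$$

*Proof.* Write $u=h+u^\perp$, where $h$ contains the harmonics $0,\pm1$. Let $\varrho(x)=\|h\|_2$, where $\|\cdot\|_2$ is the norm of $L^2(0,T)$.

The lowest frequency in $u^\perp$ is at least $2\omega$ in case (A) and $3\omega$ in case (B). Thus $\|u_t^\perp\|_2\ge(1+c)\|u^\perp\|_2$. Since $2V(u)\le(1+C|\delta|)u^2$, (2.4) gives first $\|u^\perp\|_2\le C\varrho$ and then
$$0<\varrho\le\|Z\|\le C\varrho .$$
On $[a,b]$, the equation gives $\|h_{xx}-h_{tt}-h\|_2\le C(|\delta|+\nu^2)\varrho$. Therefore
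$$\varrho''\ge\frac1\varrho\int_0^Thh_{xx}\,dt\ge\big(\kappa^2-C|\delta|-C\nu^2\big)\varrho\ge\mu^2\varrho,\qquad\mu=\tfrac12\min_I\kappa .$$
The maximum principle gives the result. Infinite endpoints are obtained as limits. ∎

### 4.2 The Bumps

We use Hirota's three-soliton formula [15] in the case of a breather and a static kink. For $\zeta\in\mathbb C$ and $b\in\mathbb R$, put
$$z=\operatorname{Re}(\zeta e^{\kappa x+i\omega t}),\qquad S=\frac{\omega^2}{\kappa^2}|\zeta|^2e^{2\kappa x},\qquad\gamma=\frac{1-\kappa}{1+\kappa}.$$
The formula states that
$$v_{\zeta,b}=4\arg\Theta,\qquad\Theta=1+S+2\gamma be^xz+i\big(2z+be^x(1+\gamma^2S)\big),$$
solves the SG equation. Where $\operatorname{Im}\Theta=0$, we have $(1+\gamma^2S)\operatorname{Re}\Theta\ge(1+\gamma S)^2>0$. So the principal argument is smooth. For $b=0$ and $\zeta\ne0$, the solution is a translate of $B$ with centre $X$ given by $|\zeta|e^{\kappa X}=\kappa/\omega$.

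**Lemma 5.** *There are small constants $\nu,\bar\varepsilon>0$ and $\alpha\in(0,\frac12)$ with the following property. Suppose that $|\delta|\le\varepsilon\le\bar\varepsilon$ and $\|Z(y)\|\le\varepsilon$, where $y\in[-\infty,\infty)$. Suppose that $x_*$ is the first point to the right of $y$ with $\|Z(x_*)\|=\nu$. Then there are a translate $\tilde B=B(x-X,t-t_0)$ and a point $y'$ such that $|X-x_*|\le C$, $y'-X\le\log(1/\varepsilon)$, and*
$$e^{-\kappa(X-y)}+e^{-\kappa(y'-X)}+\|Z(y')\|+\int_y^{y'}\|Z-Z_{\tilde B}\|\,dx\le\varepsilon^\alpha .$$

*Proof.* Translate so that $x_*=0$. Below, $\alpha_1\ge\alpha_2\ge\alpha_3$ are small positive exponents. Constants are independent of $\nu$ until it is fixed. In case (B) we work with odd harmonics only and take $b=0$.

Write the linear equation $u_{xx}=u_{tt}+u$ as $Z'=\mathcal AZ$. Let $\Pi$ be the spectral projection onto its unstable space. This space is spanned by the data of $e^{\kappa x}\cos\omega t$ and $e^{\kappa x}\sin\omega t$, together with $e^x$ in case (A). The higher harmonics oscillate with wave numbers comparable to $n$. Hence $e^{x\mathcal A}\Pi$ is bounded for $x\le0$, and $e^{x\mathcal A}(1-\Pi)$ is bounded for $x\ge0$.

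The linear part of $v_{\zeta,b}$ in $(\zeta,b)$ is $8z+4be^x$. By the inverse function theorem there is $v=v_{\zeta,b}$ with
$$\Pi Z_v(0)=\Pi Z(0),\qquad|\zeta|+|b|\le C\nu .$$
It satisfies $\|Z_v(x)\|\le C\nu e^{\kappa x}$ for $x\le0$. By (2.2), $e^{-\kappa|y|}\le(\varepsilon/\nu)^{\alpha_1}$. So the difference $\Gamma=Z-Z_v$ has $\|\Gamma(y)\|\le C\varepsilon^{\alpha_1}$.

On $[y,0]$ we have
$$\|\Gamma'-\mathcal A\Gamma\|\le C(\|Z\|+\|Z_v\|)(\nu\|\Gamma\|+|\delta|).$$
Lemma 4 gives $\int_y^0(\|Z\|+\|Z_v\|)\,dx\le C\nu$. Apply Duhamel's formula to $(1-\Pi)\Gamma$ forwards from $y$, and to $\Pi\Gamma$ backwards from $0$. This gives
$$\sup_{[y,0]}\|\Gamma\|\le C\varepsilon^{\alpha_1}+C\nu^2\sup_{[y,0]}\|\Gamma\|+C|\delta| .$$
If $y=-\infty$, we pass to the limit. Fix $\nu$ so that the middle term can be absorbed. Then $\|\Gamma\|\le C\varepsilon^{\alpha_1}$ on $[y,0]$.

In case (A) we must show that the kink parameter $b$ is small. By (2.3), $\|\Gamma(\ell)\|\le C\varepsilon^{\alpha_1/2}$ at $\ell=\alpha_2\log(1/\varepsilon)$. The amplitude bound then gives $|v(\ell,t)|\le2\pi-\eta/2$ for all $t$. At a time when $z=0$,
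$$\Big|\tan\frac{v(\ell,t)}4\Big|=|b|e^\ell\,\frac{1+\gamma^2S}{1+S}\ge\gamma^2|b|e^\ell .$$
Hence $|b|\le C\varepsilon^{\alpha_2}$.

In both cases, take $\tilde B=v_{\zeta,0}$. Then $\|Z-Z_{\tilde B}\|\le C\varepsilon^{\alpha_2}$ on $[y,0]$. As $\|Z(0)\|=\nu$, we have $c\le|\zeta|\le C$, and so $|X|\le C$. Put $y'=X+\alpha_3\log(1/\varepsilon)$. By (2.3), $\|Z-Z_{\tilde B}\|\le C\varepsilon^{\alpha_2/2}$ on $[0,y']$.

On $[y,0]$, Lemma 4 also gives
$$\|Z-Z_{\tilde B}\|\le C\min(\varepsilon^{\alpha_2},e^{\mu x})+C\varepsilon e^{-\mu(x-y)} .$$
The integral of this bound is at most $C\varepsilon^{\alpha_2}\log(1/\varepsilon)$, however long the interval is. Thus each of the four terms in the statement is at most $C$ times a fixed positive power of $\varepsilon$. It remains to choose $\alpha$, and then $\bar\varepsilon$, small enough. ∎

### 4.3 Radiation of a Chain

A **chain of $J$ bumps with error $\varepsilon$** consists of points
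$$-\infty=y_0<X_1<y_1<\dots<X_J<y_J$$
and translates $B_j=B(x-X_j,t-t_j)$ such that, for each $j$,
$$e^{-\kappa(X_j-y_{j-1})}+e^{-\kappa(y_j-X_j)}+\int_{y_{j-1}}^{y_j}\|Z-Z_{B_j}\|\,dx\le\varepsilon .$$
The **phases** of the chain in the $n$th harmonic are
$$\theta_j=kX_j+\Omega t_j+4j\vartheta .$$

**Lemma 6.** *Suppose that $0<|\delta|\le\varepsilon\le1$, that $u$ has a chain with error $\varepsilon$, and that $\|Z(y_J)\|\le\delta^2$. Then for every $n\ge3$,*
$$|M_n|\,\Big|\sum_{j=1}^Je^{-i\theta_j}\Big|\le CnJ^2\varepsilon .$$

*Proof.* By Fubini's theorem, there is a time at which
$$\sum_j\int_{y_{j-1}}^{y_j}\big(|u-B_j|+|\partial_t(u-B_j)|\big)dx\le CJ\varepsilon. \tag{4.1}$$
We may take this time to be $0$, since a time translation changes all the $\theta_j$ by the same amount.

Let $\Psi_j=\Psi_B(x-X_j,t-t_j)e^{i\theta_j/2}$. This solves the Lax system of $B_j$. Define a unit quaternion $\Psi$ from $u$ as follows. Solve $\Psi_x=\frac12U\Psi$ along $t=0$, with $\Psi(X_1,0)=\Psi_1(X_1,0)$. Then solve $\Psi_t=\frac12W\Psi$ for each $x$.

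**An exact identity.** Put $L=\Psi^{-1}(\Psi_x-\frac12U\Psi)$. Then $L(x,0)=0$, and (3.1) gives
$$L_t=-\tfrac\delta4\,g(u)\Psi^{-1}e_3\Psi .$$
Since $U$ is periodic, the **monodromy** $\mathcal M(x)=(-1)^n\Psi(x,0)^{-1}\Psi(x,T)$ satisfies
$$\mathcal M'=\mathcal M\,L(x,T)=-\frac\delta4\,\mathcal M\int_0^Tg(u)\Psi^{-1}e_3\Psi\,dt. \tag{4.2}$$

For $u=0$ the propagator of the $t$-equation over one period is $e^{i\Omega T/2}=(-1)^n$. Comparing with it gives $|\mathcal M(x)-1|\le Cn\|Z(x)\|$. So $\mathcal M(-\infty)=1$ and $|\mathcal M(y_J)-1|\le Cn\delta^2$.

The integral of $|g(u)|$ over $(-\infty,y_J)\times(0,T)$ is at most $CJ$. By (4.2), $|\mathcal M-1|\le CJ|\delta|$ for $x\le y_J$. Integrating (4.2) and dividing by $\delta$, we obtain
$$\Big|\int_{-\infty}^{y_J}\!\int_0^Tg(u)\Psi^{-1}e_3\Psi\,dt\,dx\Big|\le C(n+J^2)|\delta|. \tag{4.3}$$

**Evaluation of the integral.** Let $U_j$ be the coefficient $U$ for $B_j$. Along $t=0$,
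$$(\Psi_j^{-1}\Psi)_x=\tfrac12\Psi_j^{-1}(U-U_j)\Psi .$$
By Lemma 1, both $\Psi_j(y_j,0)$ and $\Psi_{j+1}(y_j,0)$ are within $C\varepsilon$ of $e^{i(ky_j/2+(2j+1)\vartheta)}$. Together with (4.1), this gives $|\Psi-\Psi_j|\le CnJ\varepsilon$ on $(y_{j-1},y_j)\times\{0\}$.

The same comparison in $t$ gives, for $y_{j-1}<x<y_j$ and $0\le t\le T$,
$$|\Psi-\Psi_j|\le CnJ\varepsilon+Cn\|(Z-Z_{B_j})(x)\| .$$
On each interval, replace $g(u)$ by $g(B_j)$ and then $\Psi$ by $\Psi_j$. Then extend the integral to all $x\in\mathbb R$. The total error is at most $CnJ^2\varepsilon$.

The $e_2,e_3$ part of the $j$th resulting integral is
$$e^{-i\theta_j/2}M_ne_3\,e^{i\theta_j/2}=e^{-i\theta_j}M_ne_3 .$$
Comparison with (4.3) proves the lemma. ∎

### 4.4 Interference

We use **van der Corput's estimate** [16, Theorem 5.9]. If $\phi$ is a real $C^2$ function with $0<\lambda\le|\phi''|\le A\lambda$ on an interval of length $N\ge1$, then the sum of $e^{i\phi(m)}$ over the integers in that interval is $O_A(N\lambda^{1/2}+\lambda^{-1/2})$.

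**Lemma 7.** *Let $\Lambda$ be large, $N=\Lambda^{2/5}$ and $1\le J\le\log\Lambda$. Suppose that*
$$c\Lambda^{19/20}\le X_{j+1}-X_j\le C\Lambda\qquad(1\le j<J).$$
*Then, whatever the $t_j$, there is an admissible $n\in[N,2N]$ with $\big|\sum_je^{-i\theta_j}\big|\ge\frac12$.*

*Proof.* Since $\vartheta=O(1/N)$, omitting $4j\vartheta$ from the phases changes the sum by $O(J^2/N)=o(1)$. For $j<l$, the remaining phase difference is
$$\phi(n)=(X_l-X_j)\sqrt{n^2\omega^2-1}+n\omega(t_l-t_j),\qquad\phi''(n)=-\frac{(X_l-X_j)\,\omega^2}{k^3}.$$
On $[N,2N]$, $|\phi''|$ is comparable to $\lambda=(X_l-X_j)/N^3$, and
$$c\Lambda^{-1/4}\le\lambda\le C\Lambda^{-1/5}\log\Lambda .$$
Write the admissible integers as $2m$ or $2m+1$. Van der Corput's estimate shows that the average of $e^{i\phi(n)}$ over the admissible $n\in[N,2N]$ is $O(\Lambda^{-1/11})$. Therefore the average of $|\sum_je^{-i(kX_j+\Omega t_j)}|^2$ is
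$$J+O(J^2\Lambda^{-1/11})=J+o(1).$$
Some admissible $n$ attains at least this average. ∎

## 5 Nonexistence of Breathers

### 5.1 Proof of the Theorem

*Proof.* With $\alpha$ from Lemma 5, put
$$\Lambda=\log\frac1{|\delta|},\qquad K=\Big\lfloor\frac{\log\Lambda}{20\log(1/\alpha)}\Big\rfloor,\qquad\varepsilon_j=|\delta|^{\alpha^j},\qquad\varepsilon_*=e^{-\Lambda^{19/20}}.$$
Then $K\le\log\Lambda$, and $|\delta|\le\varepsilon_j\le\varepsilon_*$ for $0\le j\le K$.

We show by induction that, for $1\le J\le K$, the breather has a chain of $J$ bumps with error $\varepsilon_*$ such that
$$\|Z(y_J)\|\le\varepsilon_J,\qquad y_J-X_J\le\Lambda,\qquad\alpha\Lambda^{19/20}\le X_{j+1}-X_j\le C\Lambda\quad(j<J),$$
with $C$ independent of $J$.

The norm $\|Z\|$ reaches $\nu$ somewhere, because otherwise Lemma 4 on $\mathbb R$ would give $u=0$. Lemma 5, with $y=-\infty$ and $\varepsilon=|\delta|$, gives the case $J=1$.

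Suppose the statement holds for some $J<K$. We claim that $\|Z\|$ reaches $\nu$ again in $(y_J,\,y_J+6\Lambda/\mu]$. If it does not, let $y$ be the midpoint of this interval. Lemma 4 gives
$$\|Z(y)\|\le C|\delta|^3\le\delta^2 .$$
Applied on $[y_J,y]$, it also gives $\int_{y_J}^y\|Z\|\,dx\le C\varepsilon_*$. Since $\int_{y_J}^\infty\|Z_{B_J}\|\,dx\le C\varepsilon_*$, replacing $y_J$ by $y$ leaves a chain with error $C\varepsilon_*$.

Lemma 6 applies to this chain. Take the harmonic $n\le2\Lambda^{2/5}$ given by Lemma 7, and use Proposition 3. We obtain
$$\tfrac12\,e^{-C\Lambda^{2/5}}\le C\Lambda^{2/5}(\log\Lambda)^2\,e^{-\Lambda^{19/20}} .$$
This is false for large $\Lambda$, which proves the claim.

Lemma 5, with $y=y_J$ and $\varepsilon=\varepsilon_J$, now supplies $B_{J+1}$ and $y_{J+1}$, with error $\varepsilon_{J+1}\le\varepsilon_*$. It also gives $y_{J+1}-X_{J+1}\le\Lambda$ and
$$\alpha\Lambda^{19/20}\le\alpha\log(1/\varepsilon_J)\le X_{J+1}-X_J\le\Lambda+6\Lambda/\mu+C .$$
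This completes the induction.

The $K$ intervals $[X_j-1,X_j+1]$ are disjoint. On the $j$th one, $\int\|Z-Z_{B_j}\|\,dx\le\varepsilon_*$, so it contributes at least $c$ to the nonnegative integral for $E$ in (2.4). Hence $E\ge cK$, and $K\ge c\log\log(1/|\delta|)$ for small $\delta$. ∎

### 5.2 The Double Sine-Gordon Model

For $g=\sin2u$ we have $d=4$, so there is no exceptional frequency. Below the energy of a kink-antikink pair, the amplitude hypothesis is automatic.

**Corollary.** *Let $I\subset(1/2,1)$ be compact and let $E_0<16$. For all sufficiently small $\delta\ne0$, the equation*
$$u_{tt}-u_{xx}+\sin u+\delta\sin2u=0$$
*has no breather with frequency in $I$ and energy at most $E_0$.*

*Proof.* The energy flux at $x=\pm R$ over a period is at most $\|Z(\pm R)\|^2$, which tends to zero. So the energy at each time equals $E$. Also $V(u)\ge(1-2|\delta|)(1-\cos u)$. If $|u|$ takes a value $a\le2\pi$, the Bogomol'nyi argument on each side of that point gives
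$$E\ge2\int_0^a\sqrt{2V(s)}\,ds\ge8\sqrt{1-2|\delta|}\,\big(1-\cos\tfrac a2\big).$$
Thus $E\le E_0$ implies $\sup|u|\le2\pi-\eta$ for some $\eta>0$ independent of small $\delta$. Case (A) of the Theorem applies. ∎

This energy range includes multi-bump candidates, since $J$ separated SG breathers have energy about $16J\kappa$, which is below $16$ when $\kappa<1/J$.

The amplitude hypothesis in case (A) cannot simply be deleted. For $g=-\sin\frac u2$ and small $\delta>0$,
$$V=2\big(1-\cos\tfrac u2\big)\big(1+\cos\tfrac u2-\delta\big)$$
has a simple zero just below $2\pi$. The equation $u_x^2=2V(u)$ then has a localised static solution, with energy below $16$, which is periodic with every period.

## 6 Summary

In the stated frequency ranges, we found that small trigonometric perturbations of the SG equation have no breathers of bounded energy, whatever their number of bumps. Each bump is close to an SG breather, and it radiates into every high admissible harmonic with a coefficient of size at least $e^{-Cn}$. Dispersion prevents the radiation of different bumps from cancelling in all these harmonics. The solution therefore cannot decay after a bump, and it must form another within a distance of order $\log(1/|\delta|)$. This repeats at least $c\log\log(1/|\delta|)$ times.

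The result is not uniform as $\omega\to1$, and it does not exclude energies above the stated bound. It also leaves open the lower frequencies and the solutions containing kinks, where the bumps can be more complicated SG solutions. The discrete SG equation is not treated.
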